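\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{prob}[thm]{Problem}
\newtheorem{exa}[thm]{Example}

\newcommand{\A}{\mathcal{A}}
\newcommand{\SI}{\Sigma_{\mathcal{I}}}
\newcommand{\SO}{\Sigma_{\mathcal{O}}}
\newcommand{\SB}{\Sigma_{\mathcal{B}}}
\newcommand{\Dom}{\mathit{Dom}}
\newcommand{\Img}{\mathit{Img}}
\newcommand{\Id}{\mathit{Id}}
\newcommand{\Init}{\mathit{Init}}
\newcommand{\cov}{\mathrm{cov}}
\newcommand{\hit}{\mathrm{hit}}
\newcommand{\tot}{\mathrm{tot}}
\newcommand{\prt}{\mathrm{par}}

\title{Sequential Decomposition of Automatic Relations\\ is Undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

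\begin{document}
\maketitle

\begin{abstract}
A \emph{sequential decomposition} splits an input/output specification into two stages that communicate through a prescribed intermediate domain. Fried, Legay, Ouaknine and Vardi conjectured that for automatic relations the existence of such a decomposition is undecidable, both when it must preserve all input/output pairs (\emph{total} decomposition) and when it need only preserve one output for each input (\emph{partial} decomposition). We prove the conjecture for every choice of alphabets for which it can hold. If the intermediate alphabet has at least two letters and is smaller than the input and output alphabets, then both problems are $\Sigma^0_1$-complete, and both become $\Pi^0_1$-complete when the stages need not be automatic. This also settles a second conjecture of the same authors, on reduction to a binary intermediate alphabet. We then show that for partial decomposition the undecidability is as narrow as it can be: the least sufficient number of intermediate letters cannot be computed, but it can be computed to within one letter.
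\end{abstract}

\section{Introduction}

A designer who faces a large specification usually begins by dividing it into parts. Whether this step can itself be automated is a basic question, and Fried, Legay, Ouaknine and Vardi~\cite{FLOV22} gave it a precise form. A task is a relation $R$ between inputs and outputs. It is to be carried out in two stages $R_1$ and $R_2$, and the first stage may pass to the second only an element of a given intermediate domain. The \emph{Total Decomposition Problem} (TDP) asks for stages with $R_1\circ R_2=R$. The \emph{Partial Decomposition Problem} (PDP) allows the composition to drop pairs of $R$, provided that every input keeps an output.

Both problems were shown in~\cite{FLOV22} to be NP-complete for explicit relations and NEXPTIME-complete for relations given by circuits. The \emph{automatic} setting was left open. In this setting inputs, outputs and messages are words of equal length, the three relations are described by finite automata, and the constraint is the size of the intermediate alphabet. Two conjectures were made: that TDP and PDP are undecidable~\cite[Section~5.3.1]{FLOV22}, and that every intermediate alphabet can be reduced to the binary one~\cite[Section~5.3.2]{FLOV22}.

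We prove both conjectures. Undecidability holds for each fixed triple of alphabets, except when the intermediate alphabet is unary or is large enough to copy the input or the output. In particular it holds for a binary channel between ternary alphabets. It holds for specifications that allow at most two outputs per input, and it cannot be avoided by admitting a richer class of stages. Table~\ref{tab:results} gives the resulting classification.

\begin{table}[ht]
\centering
\caption{Decomposition of automatic relations through $k$ intermediate letters. Here $s=\min\{|\SI|,|\SO|\}$. In the first two rows the input and output alphabets are part of the instance. The first and last rows are from~\cite{FLOV22}.}\label{tab:results}
\medskip
\begin{tabular}{@{}llll@{}}
\toprule
Channel & Problem & Automatic stages & Arbitrary stages\\
\midrule
$k=1$ & TDP & PTIME & PTIME\\
$k=1$ & PDP & coNEXPTIME-complete & coNEXPTIME-complete\\
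$2\le k<s$ & TDP, PDP & $\Sigma^0_1$-complete & $\Pi^0_1$-complete\\
$k\ge s$ & TDP, PDP & always solvable & always solvable\\
\bottomrule
\end{tabular}
\end{table}

Our hard instances leave no room at all in the channel: when decomposition fails, we exhibit a shortage of a single message. It is therefore natural to ask whether the problem stays undecidable when the designer tolerates some waste. For PDP we show that it does not. Every automatic relation $R$ has a \emph{critical rate} $\rho(R)$, a real number that can be computed to any precision, and one algorithm solves all instances of PDP with $k\ne\rho(R)$. Consequently the least sufficient number of intermediate letters can be computed with an additive error of one. By the undecidability result, this error is optimal. The corresponding approximation question for TDP remains open, and we return to it in Section~\ref{sec:disc}.

\section{Related work}

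The model is due to Fried et al.~\cite{FLOV22}. As evidence for undecidability they considered the equality relation on a regular language and dropped the requirement that the stages be automatic. The problem then amounts to bounding the number of words of each length, which they proved equivalent to the Positivity problem for linear recurrence sequences. They also obtained the reduction to the binary alphabet when the size of the intermediate alphabet is a power of two. Our proof does not go through Positivity. To our knowledge, neither conjecture had been resolved.

Several second-order problems on automatic graphs are known to be undecidable~\cite{KL10}. The closest to ours concern colorings. K\"ocher~\cite{Koc14} showed that $2$-colorability is undecidable, and Barcel\'o, Figueira and Morvan~\cite{BFM23} showed that colorability with $k\geq2$ regular color classes is $\Sigma^0_1$-complete. Cuvelier and Morvan~\cite{CM26} extended these results to a dichotomy for homomorphisms into a fixed finite structure, in which the hard cases are $\Pi^0_1$-complete for arbitrary homomorphisms and $\Sigma^0_1$-complete for regular ones. We take from these works the idea of propagating a forced choice along the configuration graph of a Turing machine. The sets that we propagate are the inductive invariants of regular model checking~\cite{BJNT00}. A decomposition, however, has exponentially many messages at its disposal and may use them in any way. We force the choice by a counting argument, based on augmenting paths in bipartite graphs and on the fooling sets of communication complexity~\cite{KN97}.

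Our positive result has a precedent in the work of Colcombet and Daviaud~\cite{CD16}, who showed that the undecidable comparison problem for distance automata can be solved approximately. We follow them in using the factorization forests of Simon~\cite{Sim90}, although we do not use their theorem. The other ingredient is a partition of input blocks into almost uniform classes. It is in the spirit of Alon et al.~\cite{ANSTV07}, and we obtain it from the greedy covering algorithm analyzed by Lov\'asz~\cite{Lov75}.

\section{Preliminaries}

\subsection{Relations}

We write $\Dom(R)$ and $\Img(R)$ for the domain and image of a binary relation $R$, and $\Id_U$ for the identity on a set $U$. The composition $R_1\circ R_2$ consists of the pairs $(a,c)$ such that $(a,b)\in R_1$ and $(b,c)\in R_2$ for some $b$.

Alphabets are finite and nonempty. All relations between words in this paper are \emph{length-preserving}, that is, they relate only words of equal length. For a language $V$ or a relation $R$, we write $V_n$ or $R_n$ for its restriction to words of length $n$.

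A \emph{rectangle} of $R$ is a set $A\times B\subseteq R$, and $\cov(R_n)$ is the least number of rectangles whose union is $R_n$. A set $F\subseteq R_n$ is a \emph{fooling set} if for all distinct $(a,b),(a',b')\in F$, at least one of $(a,b')$ and $(a',b)$ is outside $R$. A rectangle contains at most one pair of $F$, so $\cov(R_n)\ge|F|$. A \emph{hitting set} of $R$ is a set $H$ such that every $x\in\Dom(R)$ has an output $o\in H$ with $(x,o)\in R$. We write $\hit(R_n)$ for the least size of a hitting set of $R_n$.

\subsection{Automata}

A relation $R\subseteq\Sigma^*\times\Gamma^*$ is \emph{automatic} if it is accepted by a deterministic finite automaton (DFA) over $\Sigma\times\Gamma$. Automatic relations are effectively closed under Boolean operations and composition, their domains and images are effectively regular, and inclusion between them is decidable.

Let $\tau$ be a morphism from words to a finite monoid $\mathcal M$. A \emph{factorization tree} of a nonempty word is an ordered tree whose leaves spell the word, one letter per leaf. Each node is identified with the factor below it. Each internal node either has exactly two children, or has at least three children, all of which $\tau$ maps to one idempotent. A single leaf has height $0$.

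\begin{thm}[Simon~\cite{Sim90}]\label{thm:simon}
Every nonempty word has a factorization tree of height at most $9|\mathcal M|$.
\end{thm}

As usual, $\Sigma^0_1$ is the class of recursively enumerable sets and $\Pi^0_1$ is the class of their complements. We use Kleene's recursion theorem, by which a machine may be assumed to have access to its own description, and the existence of a machine whose sets of accepted and rejected inputs are not separated by any decidable set~\cite{Rog67}.

\section{Problem definition}

The following notions are those of~\cite{FLOV22}.

\begin{defi}
Let $R\subseteq\SI^*\times\SO^*$, $R_1\subseteq\SI^*\times\SB^*$ and $R_2\subseteq\SB^*\times\SO^*$, with $\Img(R_1)\subseteq\Dom(R_2)$. The pair $(R_1,R_2)$ is a \emph{total decomposition} of $R$ through $\SB$ if $R_1\circ R_2=R$. It is a \emph{partial decomposition} if $R_1\circ R_2\subseteq R$ and $\Dom(R_1\circ R_2)=\Dom(R)$. A decomposition is \emph{automatic} if both $R_1$ and $R_2$ are.
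\end{defi}

\begin{prob}[TDP/PDP for automatic relations]
Given alphabets $\SI,\SB,\SO$ and a DFA $\A_R$ for a relation $R\subseteq\SI^*\times\SO^*$, decide whether $R$ has an automatic total/partial decomposition through $\SB$.
\end{prob}

The \emph{unrestricted} TDP/PDP ask for a decomposition that need not be automatic. Throughout, $k=|\SB|$. If $k\ge\min\{|\SI|,|\SO|\}$, then one of the stages can simply rename letters, and all answers are positive.

Without the automaticity requirement, decomposition is a matter of counting.

\begin{lem}\label{lem:count}
A relation $R$ has a total decomposition through $\SB$ if and only if $\cov(R_n)\le k^n$ for all $n$. It has a partial decomposition through $\SB$ if and only if $\hit(R_n)\le k^n$ for all $n$.
\end{lem}

\begin{proof}
In a total decomposition, each $b\in\SB^n$ gives the rectangle $\{x\mid(x,b)\in R_1\}\times\{o\mid(b,o)\in R_2\}$, and these rectangles cover $R_n$. Conversely, give distinct names $b\in\SB^n$ to the nonempty rectangles $A\times B$ of a minimum cover of $R_n$, and put $A\times\{b\}$ in $R_1$ and $\{b\}\times B$ in $R_2$.

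In a partial decomposition, choose one $R_2$-output for each word of $\Img(R_1)$ of length $n$. The chosen outputs form a hitting set of $R_n$. Conversely, the bounds give a hitting set $H$ of $R$ and a length-preserving injection $g:H\to\SB^*$. Then
\begin{equation}\label{eq:inj}
R_1=\{(x,g(o))\mid o\in H,\ (x,o)\in R\},\qquad R_2=\{(g(o),o)\mid o\in H\}
\end{equation}
is a partial decomposition.
\end{proof}

Note that the decomposition~\eqref{eq:inj} is automatic whenever $R$ and the graph of $g$ are.

\section{Decomposition is undecidable}\label{sec:undec}

In this section we prove our main result.

\begin{thm}\label{thm:main}
Fix alphabets with $2\le|\SB|<\min\{|\SI|,|\SO|\}$.
\begin{enumerate}
\item TDP and PDP for automatic relations are $\Sigma^0_1$-complete.
\item The unrestricted TDP and PDP are $\Pi^0_1$-complete.
\item For every class $\mathcal C$ of length-preserving relations that contains the automatic ones, it is undecidable whether $R$ has a total decomposition with both stages in $\mathcal C$, and likewise for partial decompositions.
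\end{enumerate}
Completeness is under polynomial-time many-one reductions. All three statements hold even for relations in which every input has at most two outputs.
\end{thm}

The proof has two steps. We first turn a computation into a bipartite graph that has a vertex cover indexed by a regular language $V$, unless the computation rejects. We then occupy all messages except those that encode words of $V$.

\subsection{From computations to bipartite graphs}

We use deterministic Turing machines with one tape, which is infinite to the right and has a left endmarker $\triangleright$ that is never crossed. A machine halts exactly when it enters an accepting or a rejecting state. We assume that the initial state $q_{\mathrm{in}}$ is not a halting state and is never re-entered, and that the machine counts its steps modulo $3$ in its state. Every machine can be effectively put in this form.

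Let $M$ be such a machine, with states $Q_M$, tape alphabet $\Gamma$ and blank $\Box$, and let $\Delta=\Gamma\cup(Q_M\times\Gamma)$. A \emph{configuration} is a word over $\Delta$ with exactly one letter from $Q_M\times\Gamma$. We write $c\to d$ if $|c|=|d|$ and one step of $M$ turns $c$ into $d$. There is no such step if the head would leave the $|c|$ cells. The relation $\to$ is automatic, and each configuration has at most one successor. Because of the step counter, $c\to d\to c$ never occurs.

Let $V$ be the regular set of configurations whose state is neither initial nor rejecting. For an input $x\in\{0,1\}^*$ let $\Init_x=(q_{\mathrm{in}},\triangleright)\,x\,\Box^*$, and define
\[
E=\Id_V\ \cup\ \{(c,d)\mid c\in V\cup\Init_x,\ c\to d\}.
\]
We view $E$ as a bipartite graph, with first components on the left and second components on the right. The edges of $\Id_V$ form a matching, and a rejecting computation is an augmenting path for it.

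\begin{lem}\label{lem:graph}
\begin{enumerate}
\item If $M$ does not reject $x$, then there is a set $I\subseteq V$ such that
\begin{equation}\label{eq:cover}
d\in I\ \text{ or }\ c\in V\setminus I\qquad\text{for every }(c,d)\in E.
\end{equation}
If $M$ accepts $x$, then $I$ can be chosen regular.
\item If $M$ rejects $x$, then for some $n$ there is a set $F\subseteq E_n$ of size $|V_n|+1$ that is both a matching and a fooling set.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $I$ be the set of configurations that are reachable from $\Init_x$ in at least one step. None of them is initial or rejecting, so $I\subseteq V$. A pair $(c,c)$ with $c\in V$ clearly satisfies~\eqref{eq:cover}. If $(c,d)\in E$ with $c\to d$ and $c\notin V\setminus I$, then $c\in I\cup\Init_x$, and so $d\in I$.

For each time $j$ in the run of $M$ on $x$, the configurations reachable in exactly $j$ steps form a set $w_j\Box^*$. Here $w_j$ describes, at time $j$, the cells that held the input or have been visited. If $M$ accepts $x$, then $I$ is a finite union of such sets, and is regular.

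(2) For large $n$ the rejecting run is a path $c_0\to c_1\to\cdots\to c_t$ of configurations of length $n$. Here $c_0\in\Init_x$, the configuration $c_t$ is rejecting, and $c_1,\dots,c_{t-1}\in V$. These configurations are distinct, since $M$ is deterministic and halts at $c_t$. Let
\[
F=\{(c_j,c_{j+1})\mid 0\le j<t\}\ \cup\ \{(c,c)\mid c\in V_n\setminus\{c_1,\dots,c_{t-1}\}\}.
\]
This is a matching of size $t+|V_n|-(t-1)=|V_n|+1$.

Let $(a,b)$ and $(a',b')$ be distinct pairs of $F$, so that $a\ne a'$ and $b\ne b'$. Suppose that $(a,b')$ and $(a',b)$ both lie in $E$. The only possible outputs of a configuration are itself and its successor. Hence $\{b,b'\}$ consists of $a$ and its successor, and also of $a'$ and its successor. This gives $a\to a'\to a$, which is impossible. So $F$ is a fooling set.
\end{proof}

We derive one relation from $E$ for each variant of the problem. For TDP we take $S^\tot=E$. For PDP the inputs are the edges of $E$ and the outputs are their endpoints. Formally, let $\langle c,d\rangle$ be the word over $\Delta\times\Delta$ with tracks $c$ and $d$, let $\bar c$ be the copy of $c$ over a disjoint copy $\bar\Delta$ of $\Delta$, and put
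\[
S^\prt=\{(\langle c,d\rangle,\bar c)\mid(c,d)\in E\}\ \cup\ \{(\langle c,d\rangle,d)\mid(c,d)\in E\}.
\]
Both relations are automatic, relate only nonempty words, and give each input at most two outputs.

\begin{lem}\label{lem:S}
Let $I\subseteq V$ satisfy~\eqref{eq:cover}. Then $S^\tot$ has a total decomposition, and $S^\prt$ has a partial decomposition, in which all intermediate words lie in $V$. These decompositions are automatic if $I$ is regular.
\end{lem}

\begin{proof}
For $S^\tot$ take
\[
S_1=\{(c,d)\in E\mid d\in I\}\cup\Id_{V\setminus I},\qquad
S_2=\Id_I\cup\{(c,d)\in E\mid c\in V\setminus I\}.
\]
Intermediate words in $I$ produce exactly the edges whose right endpoint is in $I$. Intermediate words in $V\setminus I$ produce exactly the edges whose left endpoint is in $V\setminus I$. By~\eqref{eq:cover}, $S_1\circ S_2=E$.

For $S^\prt$ take
\begin{align*}
S_1&=\{(\langle c,d\rangle,d)\mid(c,d)\in E,\ d\in I\}\cup\{(\langle c,d\rangle,c)\mid(c,d)\in E,\ c\in V\setminus I\},\\
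S_2&=\Id_I\cup\{(c,\bar c)\mid c\in V\setminus I\}.
\end{align*}
Then $S_1\circ S_2\subseteq S^\prt$, and by~\eqref{eq:cover} every edge receives an output.

In both cases $\Img(S_1)\subseteq V=\Dom(S_2)$, and $S_1$ and $S_2$ are automatic if $I$ is regular.
\end{proof}

\subsection{Filling the channel}

We now pass to the prescribed alphabets. In the next statement, a decomposition is understood to be total for $R^\tot$ and partial for $R^\prt$.

\begin{prop}\label{prop:red}
Fix alphabets as in Theorem~\ref{thm:main}. From $M$ and $x$ one can compute DFAs for relations $R^\tot(M,x)$ and $R^\prt(M,x)$, each with at most two outputs per input, such that for both relations:
\begin{enumerate}
\item if $M$ accepts $x$, there is an automatic decomposition through $\SB$;
\item if $M$ does not reject $x$, there is a decomposition through $\SB$;
\item if $M$ rejects $x$, there is no decomposition through $\SB$.
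\end{enumerate}
For fixed $M$, the DFAs are computed in time polynomial in $|x|$.
\end{prop}

\begin{proof}
After renaming letters, we may assume that $\SI$ and $\SO$ both contain $\SB$ and a further letter $\#$. Let $\Omega=\Delta\cup\bar\Delta\cup(\Delta\times\Delta)$. Since $k\ge2$, there is an $m$ with $k^{m-1}\ge|\Omega|$. Choose injections
\[
e:\Omega\to\SB^m,\qquad f:\Omega\to\#\SB^{m-1},
\]
and extend them letter by letter to words. Let $U=\SB^*\setminus e(V)$. For $S=S^\tot$ or $S=S^\prt$, the corresponding relation is
\[
R=\{(f(i),f(o))\mid(i,o)\in S\}\ \cup\ \Id_U .
\]
It is automatic. Its two parts share no input and no output, because all words in the first part begin with $\#$. In particular, each input has at most two outputs.

Suppose that $M$ does not reject $x$. Lemmas~\ref{lem:graph} and~\ref{lem:S} give a decomposition $(S_1,S_2)$ of $S$ with intermediate words in $V$. Put
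\[
R_1=\{(f(i),e(v))\mid(i,v)\in S_1\}\cup\Id_U,\qquad
R_2=\{(e(v),f(o))\mid(v,o)\in S_2\}\cup\Id_U .
\]
Since $e$ is injective and $e(V)\cap U=\emptyset$, this is a decomposition of $R$ of the same kind. It is automatic if $M$ accepts $x$. This proves (1) and (2).

Suppose that $M$ rejects $x$, and take $n$ and $F$ from Lemma~\ref{lem:graph}. The set $U_{mn}$ has exactly $k^{mn}-|V_n|$ words. In $R^\tot$, the pairs $(f(c),f(d))$ for $(c,d)\in F$, together with the pairs $(u,u)$ for $u\in U_{mn}$, form a fooling set of size $k^{mn}+1$. In $R^\prt$, the words $f(\langle c,d\rangle)$ for $(c,d)\in F$, together with the words of $U_{mn}$, are $k^{mn}+1$ inputs. Their sets of outputs are nonempty and pairwise disjoint, because $F$ is a matching. In both cases Lemma~\ref{lem:count} gives (3).

Finally, fix $M$. If $\Init_x$ is replaced by the set of all configurations in the initial state, the construction gives an automatic relation that does not depend on $x$. The relation $R$ is its intersection with the following condition: if the input is $f(c)$ or $f(\langle c,d\rangle)$ and the state of $c$ is initial, then $c\in\Init_x$. A DFA with $O(|x|+1)$ states checks this condition, and it can be built in polynomial time.
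\end{proof}

\subsection{Completeness}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The argument is the same for both variants, and we write $R(M,x)$ for the appropriate relation of Proposition~\ref{prop:red}. Let $Z\subseteq\{0,1\}^*$ be recursively enumerable.

(1) It is decidable whether two given DFAs describe a decomposition of $R$, so the problem is in $\Sigma^0_1$. For hardness we use the standard self-referential argument for effectively inseparable sets~\cite{Rog67}. By the recursion theorem there is a machine $M$, which we may take in our normal form, that on input $x$ computes a DFA for $R(M,x)$ and then interleaves two searches. The first waits for $x$ to be enumerated into $Z$, and $M$ accepts if this search succeeds first. The second tries all pairs of DFAs, looking for a decomposition of $R(M,x)$, and $M$ rejects if this search succeeds first.

The machine $M$ never rejects. Indeed, if it rejected $x$, it would have found a decomposition of $R(M,x)$, contrary to Proposition~\ref{prop:red}(3). So if $x\in Z$, then $M$ accepts $x$, and $R(M,x)$ has an automatic decomposition. If $x\notin Z$, then the first search never succeeds. The second cannot succeed either, since $M$ would then reject, so $R(M,x)$ has no automatic decomposition. Thus $x\mapsto R(M,x)$ is a reduction from $Z$. It runs in polynomial time because $M$ is fixed.

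(2) The numbers $\cov(R_n)$ and $\hit(R_n)$ are computable, so the problem is in $\Pi^0_1$ by Lemma~\ref{lem:count}. Let $M$ be a machine that rejects exactly the words of $Z$. Then $R(M,x)$ has a decomposition if and only if $x\notin Z$.

(3) Let $M$ be a machine whose sets of accepted and rejected inputs are not separated by any decidable set. By Proposition~\ref{prop:red}, the set of $x$ for which $R(M,x)$ has a decomposition with both stages in $\mathcal C$ separates them.
\end{proof}

With only one output per input, both $\cov(R_n)$ and $\hit(R_n)$ equal $|\Img(R)_n|$. For $k=2$ the unrestricted problems are then exactly the counting problem that~\cite{FLOV22} proved equivalent to Positivity. Thus part~(2) of Theorem~\ref{thm:main} cannot be extended to one output without showing that Positivity is undecidable.

\subsection{Reduction to the binary alphabet}

The second conjecture of~\cite{FLOV22} is a consequence of completeness.

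\begin{cor}\label{cor:binary}
TDP for automatic relations, with all three alphabets given in the instance, reduces in polynomial time to TDP with a binary intermediate alphabet and ternary input and output alphabets. The same holds for PDP.
\end{cor}

\begin{proof}
The general problem is in $\Sigma^0_1$, and by Theorem~\ref{thm:main} the special case is $\Sigma^0_1$-hard under polynomial-time reductions.
\end{proof}

\subsection{The unary alphabet}

It remains to treat $k=1$. In~\cite[Section~6.1]{FLOV22} both problems are stated to be in PTIME in this case. The algorithm given there tests whether every $R_n$ is a rectangle, which is correct for TDP. For PDP this condition is not necessary: the relation $\{(a,0),(a,1),(b,0)\}$ is not a rectangle, but the output $0$ serves both inputs. The complexity of PDP is in fact higher.

We use the theorem of Gawrychowski et al.~\cite{GLRSS20} that it is NEXPTIME-complete to decide whether a nondeterministic finite automaton (NFA) accepts all words of some length. Hardness holds already over a binary alphabet.

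\begin{prop}\label{prop:unary}
PDP with a unary intermediate alphabet is coNEXPTIME-complete. It has the same answers as the unrestricted PDP.
\end{prop}

\begin{proof}
Call $o\in\SO^*$ \emph{bad} if some $i\in\Dom(R)$ of the same length has $(i,o)\notin R$. An NFA of polynomial size recognizes the bad words: it guesses $i$ and an output for $i$, and runs two copies of $\A_R$. We have $\hit(R_n)\le1$ if and only if some word of length $n$ is not bad. If this holds for all $n$, then
\[
R_1=\{(i,1^{|i|})\mid i\in\Dom(R)\},\qquad R_2=\{(1^{|o|},o)\mid o\text{ is not bad}\}
\]
is an automatic partial decomposition. By Lemma~\ref{lem:count}, both versions of the problem therefore have a negative answer exactly when all words of some length are bad. This gives the upper bound.

For hardness, let $\mathcal N$ be an NFA over $\SO=\{0,1\}$. We may assume that it has a transition and does not accept the empty word, since the other cases are trivial. Let $\SI$ be its set of transitions. Let $R$ consist of the pairs $(i,o)$ of equal length such that $i$ is not an accepting run of $\mathcal N$ on $o$. This relation has a DFA of polynomial size. A nonempty $i$ is a run on at most one word, and the empty run is not accepting, so $\Dom(R)=\SI^*$. Hence the bad words are exactly the words accepted by $\mathcal N$.
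\end{proof}

\section{Decomposition with a spare letter}\label{sec:spare}

Let $\kappa(R)$ be the least $k\geq 1$ such that $R$ has an automatic partial decomposition through $k$ letters. By Theorem~\ref{thm:main}, $\kappa(R)$ is not computable from $\A_R$. In this section we show that one letter is all that an algorithm has to give up.

\begin{thm}\label{thm:spare}
There is an algorithm that, given $\A_R$, outputs either $\kappa(R)$ or $\kappa(R)+1$, together with an automatic partial decomposition of $R$ through that many letters.
\end{thm}

\subsection{The critical rate}

Write $\SO^{<\ell}$ for the set of output words of length less than $\ell$.

\begin{defi}
For $\ell\ge1$, an \emph{$\ell$-code} for $R$ is a nonempty set $C\subseteq\SO^\ell$ such that $C^*\SO^{<\ell}$ is a hitting set of $R$. Let $\gamma_\ell$ be the least size of an $\ell$-code. The \emph{critical rate} of $R$ is
\[
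\rho(R)=\inf_{\ell\ge1}\gamma_\ell^{1/\ell}.
\]
\end{defi}

The set $\SO^\ell$ is an $\ell$-code, so $1\le\rho(R)\le|\SO|$. Each $\gamma_\ell$ can be computed by testing all subsets of $\SO^\ell$.

\begin{lem}\label{lem:rate}
\begin{enumerate}
\item If $R$ has an automatic partial decomposition through $k$ letters, then $\rho(R)\le k$.
\item If $\rho(R)<k$ and $\hit(R_n)\le k^n$ for all $n$, then $R$ has an automatic partial decomposition through $k$ letters.
\end{enumerate}
\end{lem}

\begin{proof}
(1) We may assume $R\ne\emptyset$, since $\rho(\emptyset)=1$. Let $(R_1,R_2)$ be the decomposition, and let $R_2$ have a complete DFA with $s$ states. For all states $p,q$ and every $b\in\SB^\ell$, choose an output $o\in\SO^\ell$ such that $(b,o)$ leads from $p$ to $q$, if there is one. Let $C$ be the set of chosen outputs.

Given $x\in\Dom(R)$, take $b$ and $o$ with $(x,b)\in R_1$ and $(b,o)\in R_2$. Replace each full block of length $\ell$ in $o$ by the output chosen for the corresponding block of $b$ and pair of states. The result is a word $o'\in C^*\SO^{<\ell}$ with $(b,o')\in R_2$, and so $(x,o')\in R$. Thus $\gamma_\ell\le s^2k^\ell$ for every $\ell$, which gives $\rho(R)\le k$.

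(2) Take an $\ell$-code $C$ with $|C|<k^\ell$, and take $t$ with $|C|^t|\SO|^\ell\le k^{\ell t}$. Fix an injection $C\to\SB^\ell$ and, for each $r<\ell$, an injection $C^t\SO^r\to\SB^{\ell t+r}$. Encode a word of $C^*\SO^{<\ell}$ of length at least $\ell t$ as follows. Its last $t$ full blocks and its tail are encoded together by an injection of the second kind, and each earlier block is encoded by the first injection. For each of the finitely many $n<\ell t$, inject a minimum hitting set of $R_n$ into $\SB^n$. We obtain a hitting set of $R$ and a length-preserving injection of it into $\SB^*$ whose graph is automatic. Now apply~\eqref{eq:inj}.
\end{proof}

The definition of $\rho(R)$ provides upper bounds on it. The difficulty is to certify lower bounds, and the numbers $\hit(R_n)$ do not suffice for this.

\begin{exa}\label{exa:or}
For words $u,v,u',v'$ over $\{1,\dots,q\}$, let $R$ relate $u\#v$ to $u'\#v'$ when $|u|=|u'|$, $|v|=|v'|$, and $u=u'$ or $v=v'$. It is enough to reproduce the shorter of $u$ and $v$, so $\hit(R_n)\le nq^{n/2}$. On the other hand, every output for $z\#1^{\ell-1}z$, where $z\in\{1,\dots,q\}^\ell$, has $z$ as its first or last block. So every $\ell$-code contains every such $z$, and $\rho(R)\ge q$.
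\end{exa}

We shall prove that the infimum defining $\rho(R)$ is approached at a computable speed. Let $\A_R$ have state set $Q$ and initial state $q_0$. Write $p\xrightarrow{u,o}q$ if the pair $(u,o)$ leads from $p$ to $q$. The \emph{type} of an input word $u$ is
\[
\tau(u)=\{(p,q)\mid p\xrightarrow{u,o}q\text{ for some }o\}.
\]
This is a morphism into the monoid of binary relations on $Q$. A word $u$ lies in $\Dom(R)$ if and only if $\tau(u)$ relates $q_0$ to an accepting state.

\subsection{Uniform classes of blocks}

We first sort the input blocks of a given length into polynomially many classes. Within a class, the number of outputs needed to serve all blocks is nearly the reciprocal of the largest fraction that one output can serve. This holds for all pairs of states at once.

\begin{lem}\label{lem:classes}
Let $m\ge1$, $\lambda=\lfloor m\log_2|\SI|\rfloor+1$ and $D=(\lambda+1)^{|Q|^2}$. There is a partition $\mathcal P$ of $\SI^m$ into at most $\lambda D$ classes with the following properties. All words of a class $P$ have the same type $\tau(P)$, and for each $(p,q)\in\tau(P)$ there is a set $C(P,p,q)\subseteq\SO^m$ such that:
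\begin{enumerate}
\item for every $u\in P$ there is an $o\in C(P,p,q)$ with $p\xrightarrow{u,o}q$;
\item for every $o\in\SO^m$, the fraction of words $u\in P$ with $p\xrightarrow{u,o}q$ is at most $2D/|C(P,p,q)|$.
\end{enumerate}
\end{lem}

\begin{proof}
We show that every nonempty $W\subseteq\SI^m$ contains a class $P$ with these properties and with $|P|\ge|W|/D$. This suffices: if we remove such classes repeatedly, then after $\lambda D$ rounds at most $|\SI|^m(1-1/D)^{\lambda D}<2^\lambda e^{-\lambda}<1$ words are left.

Fix $(p,q)$, and say that $o$ \emph{serves} $u$ if $p\xrightarrow{u,o}q$. Repeatedly choose an output that serves as many still unserved words of $W$ as possible, until no further word can be served. A step that serves $g$ new words has \emph{level} $\lfloor\log_2g\rfloor\in\{0,\dots,\lambda-1\}$. Label each $u\in W$ by the level of the step that first serves it, or by $\bot$ if $(p,q)\notin\tau(u)$.

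Doing this for every $(p,q)$ gives each word one of at most $D$ vectors of labels, and the vector determines the type. Let $P$ be a largest set of words of $W$ with the same vector, so that $|P|\ge|W|/D$.

Let $(p,q)\in\tau(P)$ have label $j$ on $P$, and let $C(P,p,q)$ consist of the outputs chosen for $(p,q)$ at steps of level $j$. Then (1) holds. Each of these steps serves at least $2^j$ new words, so
\[
|C(P,p,q)|\le|W|/2^j\le D|P|/2^j .
\]
Just before the first such step, all of $P$ is unserved. By the greedy choice, every output therefore serves fewer than $2^{j+1}$ words of $P$. Since $2^{j+1}/|P|\le2D/|C(P,p,q)|$, we obtain (2).
\end{proof}

\subsection{Factors that can be pumped}

We regard $\mathcal P$ as an alphabet and extend $\tau$ to a morphism on $\mathcal P^*$. A \emph{triple} in a word over $\mathcal P$ is an occurrence of a factor $\alpha z\beta$ in which $\alpha,z,\beta$ are nonempty and have the same idempotent type. The factor $z$ is the \emph{core} of the triple. Put $h=9\cdot2^{|Q|^2}$, and note that $h$ does not depend on $m$.

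\begin{lem}\label{lem:cores}
Every word of length $K\ge1$ over $\mathcal P$ contains pairwise disjoint triples whose cores cover all but at most $J(K)=3^hK^{1-2^{-h}}$ positions.
\end{lem}

\begin{proof}
We prove the bound $3^jK^{1-2^{-j}}$ for words that have a factorization tree of height at most $j$. The lemma then follows from Theorem~\ref{thm:simon}. The bound is trivial for a single letter, which covers $j=0$. If the root has two children, we apply the induction hypothesis to both. At most $2\cdot3^{j-1}K^{1-2^{-(j-1)}}\le3^jK^{1-2^{-j}}$ positions remain uncovered.

Otherwise all children of the root have the same idempotent type. Call a child \emph{short} if its length is at most $\sqrt K$, and \emph{long} otherwise. If there is a short child, let $\alpha$ be the first and $\beta$ the last one. If there are children strictly between them, let $z$ be their concatenation and take the triple $\alpha z\beta$. In any case, at most $2\sqrt K$ positions remain uncovered in the range from $\alpha$ to $\beta$.

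All children outside this range (all children, if none is short) are long, and we apply the induction hypothesis to them. A long child of length $K'$ leaves at most
\[
3^{j-1}K'\,(K')^{-2^{-(j-1)}}\le3^{j-1}K'\,K^{-2^{-j}}
\]
positions uncovered. The total is at most $2\sqrt K+3^{j-1}K^{1-2^{-j}}\le3^jK^{1-2^{-j}}$.
\end{proof}

\subsection{Computing the critical rate}

\begin{thm}\label{thm:rate}
For all $m,K\ge1$, with $\lambda$, $D$ and $J$ as above,
\begin{equation}\label{eq:conv}
\rho(R)\ \le\ \gamma_{mK}^{1/(mK)}\ \le\ \rho(R)\cdot\bigl(4\lambda D^2|Q|^3\bigr)^{1/m}\cdot|\SO|^{J(K)/K}.
\end{equation}
Consequently, $\rho(R)$ can be computed from $\A_R$ to any given precision.
\end{thm}

\begin{proof}
For fixed $\A_R$, the numbers $\lambda$ and $D$ are polynomially bounded in $m$, and $J(K)/K$ tends to $0$. So we can find $m$ and $K$ for which the last two factors in~\eqref{eq:conv} are as close to $1$ as we wish, and then compute $\gamma_{mK}$. The first inequality holds by definition, so it remains to prove the second.

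The idea is to pump the cores of a given input and to fill them with random blocks. An almost optimal code of unknown block length must serve the pumped input. By Lemma~\ref{lem:classes}, it can do so only through states for which the sets $C(P,p,q)$ are small on average. We then transfer these states back to the original input.

\medskip\noindent\textbf{The code.}
Write $\rho=\rho(R)$ and $\theta=4D|Q|\rho^m$. A \emph{path} over a word $P_1\cdots P_t\in\mathcal P^*$ is a sequence of states $p_0,\dots,p_t$ with $(p_{j-1},p_j)\in\tau(P_j)$ for all $j$. There is a path from $p$ to $q$ over a word exactly when $(p,q)$ belongs to its type. The \emph{outputs} of a path are the words of
\[
C(P_1,p_0,p_1)\,C(P_2,p_1,p_2)\cdots C(P_t,p_{t-1},p_t),
\]
and its \emph{weight} is their number, $\prod_j|C(P_j,p_{j-1},p_j)|$. Each factor of this product lies between $1$ and $|\SO|^m$.

Let $C\subseteq\SO^{mK}$ consist of the outputs of all paths of weight at most $\theta^K|\SO|^{mJ(K)}$ over all words of $\mathcal P^K$. If this set is empty, add an arbitrary word to it. Then
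\[
|C|\le(\lambda D)^K|Q|^{K+1}\,\theta^K|\SO|^{mJ(K)}
\le\bigl(4\lambda D^2|Q|^3\rho^m\bigr)^K|\SO|^{mJ(K)} .
\]
It therefore suffices to show that $C$ is an $mK$-code.

Let $x\in\Dom(R)$. Write $x=x'y$, where $|x'|$ is a multiple of $mK$ and $|y|<mK$. Cut $x'$ into blocks of length $m$, and let $w\in\mathcal P^*$ be the sequence of their classes. Cut $w$ into \emph{windows} of length $K$, and choose triples in each window by Lemma~\ref{lem:cores}. Let $\alpha_iz_i\beta_i$, for $1\le i\le a$, be all the chosen triples.

\medskip\noindent\textbf{Pumping.}
For $N\ge1$, let $w_N$ be obtained from $w$ by replacing every core $z_i$ with $z_i^N$. Then $\tau(w_N)=\tau(w)$. Form a random input $X$ by replacing each letter $P$ of $w_N$ with an independent, uniformly chosen word of $P$, and then appending $y$. Every outcome has the same type as $x$, and so lies in $\Dom(R)$. Let $X_i$ be the factor of $X$ that comes from $z_i^N$.

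By the definition of $\rho$, there is an $\ell$-code $C_0$, for some $\ell$, such that $r=|C_0|^{1/\ell}$ satisfies $r^m<2\rho^m$. Let $H=C_0^*\SO^{<\ell}$. Every factor of a word of $H$ lies in $\SO^{<\ell}C_0^*\SO^{<\ell}$. Hence the words of $H$ have at most $c\,r^n$ distinct factors of length $n$, where $c=\ell\,|\SO|^{2\ell}$.

Fix $i$ and put $t=N|z_i|$. Let $B_i$ be the following event: there are a factor $o$ of length $mt$ of a word of $H$, and a path over $z_i^N$ of weight greater than $\theta^t$, such that $\A_R$, started in the first state of the path and reading $(X_i,o)$, visits the states of the path at the block boundaries. For fixed $o$ and a fixed such path, Lemma~\ref{lem:classes}(2) and independence bound the probability of this by $(2D)^t/\theta^t$. There are at most $|Q|^{t+1}$ paths. Thus
\[
\Pr[B_i]\le c\,r^{mt}\,|Q|^{t+1}\Bigl(\frac{2D}{\theta}\Bigr)^t
=c\,|Q|\Bigl(\frac{r^m}{2\rho^m}\Bigr)^t ,
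\]
which tends to $0$ as $N$ grows. The number $a$ of triples does not depend on $N$. So we can fix $N$ and an outcome $X$ for which no $B_i$ occurs.

Since $H$ is a hitting set, there is an $o\in H$ with $(X,o)\in R$. The states at the block boundaries of the accepting run on $(X,o)$ form a path $\pi$ over $w_N$. It leads from $q_0$ to a state $q_*$ that $\tau(y)$ relates to an accepting state. For each $i$, the part of $\pi$ over $z_i^N$ has weight at most $\theta^{N|z_i|}$. Hence its part over at least one of the $N$ copies of $z_i$ has weight at most $\theta^{|z_i|}$.

\medskip\noindent\textbf{Removing the pumping.}
Suppose that $\pi$ enters $\alpha_i$ in state $p$, crosses this copy of $z_i$ from $s$ to $s'$, and leaves $\beta_i$ in state $p'$. For some $j,j'\ge0$ we have
\[
(p,s)\in\tau(\alpha_iz_i^{j})=\tau(\alpha_i),\qquad
(s',p')\in\tau(z_i^{j'}\beta_i)=\tau(\beta_i).
\]
So there is a path over $\alpha_iz_i\beta_i$ from $p$ to $p'$ whose part over $z_i$ has weight at most $\theta^{|z_i|}$. The triples are disjoint, so we can make this replacement for all $i$. We obtain a path over $w$ from $q_0$ to $q_*$.

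In each window, the cores contribute at most $\theta^K$ to the weight of this path, since $\theta\geq1$. The remaining positions contribute at most $|\SO|^{mJ(K)}$. Hence all outputs of the path lie in $C^*$. By Lemma~\ref{lem:classes}(1), one of them, say $o'$, satisfies $q_0\xrightarrow{x',o'}q_*$. Choose $o''$ such that $(y,o'')$ leads from $q_*$ to an accepting state. Then $(x,o'o'')\in R$ and $o'o''\in C^*\SO^{<mK}$, as required.
\end{proof}

\subsection{Deciding all but the critical instances}

\begin{thm}\label{thm:offcritical}
There is an algorithm that, given an instance of PDP for automatic relations, never gives a wrong answer, and halts whenever the answer is positive or $k\ne\rho(R)$.
\end{thm}

\begin{proof}
Run three searches in parallel. The first looks for DFAs that form a partial decomposition through $k$ letters, and answers positively if it finds them. The second looks for an $n$ with $\hit(R_n)>k^n$. The third computes better and better approximations of $\rho(R)$ by Theorem~\ref{thm:rate}, until they show that $\rho(R)>k$. If the second or the third search succeeds, the answer is negative, by Lemma~\ref{lem:count} or Lemma~\ref{lem:rate}(1) respectively.

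On a positive instance the first search succeeds. On a negative instance with $\rho(R)>k$ the third succeeds. On a negative instance with $\rho(R)<k$ the second succeeds, by Lemma~\ref{lem:rate}(2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:spare}]
Run the algorithm of Theorem~\ref{thm:offcritical} in parallel for $k=1,\dots,|\SO|$. Stop as soon as there is a $k$ for which a decomposition has been found, and either $k\le2$ or a negative answer has been obtained for $k-1$ or for $k-2$. Output $k$ and the decomposition. A positive answer for one alphabet size implies a positive answer for all larger ones, so $k-1\le\kappa(R)\le k$.

The procedure stops, because the condition is eventually met for $k=\kappa(R)$. Indeed, a decomposition is found for this $k$. If $k\ge3$, then $k-1$ and $k-2$ are both negative instances, and at least one of these numbers differs from $\rho(R)$.
\end{proof}

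\section{Discussion}\label{sec:disc}

Together with the results of~\cite{FLOV22}, our results complete the picture of sequential decomposition without hints. It is NP-complete for explicit relations, NEXPTIME-complete for symbolic relations, and $\Sigma^0_1$-complete for automatic relations. For partial decomposition the obstacle is confined to at most one channel size per specification. A designer who accepts one spare letter can obtain a decomposition automatically. The algorithm that we give for this is far from practical, and we have not determined the complexity of the task.

We do not know whether Theorem~\ref{thm:spare} has an analogue for total decomposition. A proof along the same lines would have to approximate the growth rate of $\cov(R_n)$, and this meets an old problem. Let $G$ be a graph with $v$ vertices. Relate two words over its vertices if they are equal, or if at some position they carry distinct non-adjacent vertices. The pairs of the second kind and of length $n$ are covered by $nv$ rectangles. Covering the diagonal amounts to coloring the $n$-th strong power $G^n$. Hence
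\[
\chi(G^n)\le\cov(R_n)\le\chi(G^n)+nv ,
\]
and the growth rate of $\cov(R_n)$ is given by Witsenhausen's zero-error rate of $G$~\cite{Wit76}. For vertex-transitive graphs this rate determines the Shannon capacity, which, to our knowledge, is not known to be computable. This observation concerns only the method, and it leaves open whether the least alphabet for total decomposition can be approximated in another way.

\end{document}
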